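\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}} \def\BB{{\mathbb B}}
\def\cB{\mathcal{B}} \def\cC{\mathcal{C}} \def\cG{\mathcal{G}}
\def\cL{\mathcal{L}} \def\cO{\mathcal{O}} \def\cU{\mathcal{U}}
\def\cW{\mathcal{W}} \def\cX{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PH}{PH}
\DeclareMathOperator{\supp}{supp}

\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\title[Robust transitivity or trapping regions]{A short proof of the dichotomy between\\ robust transitivity and trapping regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

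\begin{document}

\begin{abstract}
Crovisier and Potrie proved that, in a $C^1$-open and dense set of partially hyperbolic diffeomorphisms with one-dimensional center, the absence of trapping regions implies robust transitivity. We give a short proof, which also covers the volume-preserving case. The center expansion that it needs is produced by one explicit, rapidly oscillating perturbation. A second perturbation, made of small translations, recovers their stronger theorem on the minimality of the strong foliations.
\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism $f$ of a closed connected manifold $M$ is \emph{transitive} when one of its forward orbits is dense, and \emph{robustly transitive} when this survives every $C^1$-small perturbation. Transitivity fails as soon as $f$ has a \emph{trapping region}, that is, an open set $U\neq\emptyset,M$ with $f(\overline U)\subset U$. Bonatti and Crovisier \cite{BC} showed that for $C^1$-generic diffeomorphisms there is no other obstruction.

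Crovisier and Potrie \cite{CPo} recently replaced ``generic'' by ``open and dense'' in the space $\PH^1_{c=1}(M)$ of \emph{partially hyperbolic} $C^1$-diffeomorphisms with one-dimensional center. These have an invariant dominated splitting $TM=E^s\oplus E^c\oplus E^u$, where $E^s$ is uniformly contracted, $E^u$ is uniformly expanded and $\dim E^c=1$. The aim of this paper is to give a simpler proof of their result:

\begin{teoA}
The diffeomorphisms which are robustly transitive or have a trapping region form an open and dense subset of $\PH^1_{c=1}(M)$.
\end{teoA}

The same argument proves their theorem on the subspace $\PH^1_{c=1,\mathrm{vol}}(M)$ of diffeomorphisms preserving a given volume form.

\begin{teoB}
An open and dense subset of $\PH^1_{c=1,\mathrm{vol}}(M)$ consists of diffeomorphisms which stay transitive under all $C^1$-small perturbations, conservative or not.
\end{teoB}

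With one more perturbation we also obtain the finer statement of \cite{CPo} about the foliations $\cW^s,\cW^u$ tangent to $E^s,E^u$.

\begin{teoC}
There are disjoint open sets $\cO_m,\cO_a\subset \PH^1_{c=1}(M)$, with dense union, such that:
\begin{itemize}
\item Each $f\in\cO_m$ is a transitive Anosov diffeomorphism or has both foliations $\cW^s,\cW^u$ robustly minimal. In both cases it is robustly topologically mixing.
\item Each $f\in\cO_a$ has finitely many minimal compact $\cW^u$-saturated sets, and each of them lies in a connected component of a proper quasi-attractor. Likewise for $\cW^s$ and $f^{-1}$.
\end{itemize}
Moreover $\cO_m$ meets $\PH^1_{c=1,\mathrm{vol}}(M)$ in an open and dense subset.
\end{teoC}

Theorem A was announced, with an outline of proof, in \cite[\S5]{Notes}. The minimality of one of the two foliations had been obtained in \cite{BDU,HHU}, open and densely among robustly transitive systems. An important idea in the subject is the property SH of Pujals and Sambarino \cite{PS1}: every unstable disk contains a point whose forward orbit expands $E^c$. A transitive diffeomorphism such that $f$ and $f^{-1}$ have this property is robustly transitive \cite{HT}.

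\subsection{Techniques}

We keep the general plan of \cite{CPo}: one uses a blender for the unstable leaves which reach it, and looks for center expansion along the other leaves. In \cite{CPo} this expansion requires several steps. The non-joint integrability of \cite{CPoS} shows that the relevant lamination is transversally a Cantor set. An invariant section is then built and placed in a locally invariant submanifold by \cite{BC2}, where the hyperbolicity theorem of \cite{PS2} applies. The proof ends with a transversality property and the drift argument of \cite{ACW}.

Our proof of Theorems A and B uses none of these steps. Generically, the center exponents on the lamination are already non-negative, so it is enough to raise them slightly along one orbit in each unstable disk. We compose $f$ with a shear whose profile is a sawtooth of very short period. It increases the center derivative everywhere except near a family of hypersurfaces, which we call a \emph{wall}. These hypersurfaces are transverse to $E^u$, so every unstable disk contains a point whose forward orbit stays away from them. Besides this, the proof needs only classical facts: the generic properties of \cite{BC}, closing lemmas, and the existence of blenders.

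For Theorem C we cite two further results, from \cite{CPoS} and \cite{CPu}, which are also used in \cite{CPo}. The drift argument is replaced by a direct perturbation: small translations, supported near the wall, push every unstable leaf towards a prescribed open set. Neither of our perturbations is $C^2$-small, so they do not address the question of \cite{CPo} about the $C^r$-topology.

Several ideas are borrowed. Changing the center exponent by mixing $E^c$ with $E^u$ goes back to \cite{SW,BB}. The way orbits avoid the wall is a simple case of the hyperplane version of Schmidt's game \cite{BFKRW}; see \cite{Wu} for such games on unstable leaves. Perturbations supported in wandering sets which cross all unstable leaves appear in \cite{CPoS}, and our translations are in the spirit of the separation of Cantor sets in \cite{Mo}. A probabilistic perturbative approach to minimality is announced in \cite{ACW}.

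\subsection*{Organization of the paper}
After the preliminaries of \S\ref{s.prelim}, we define walls and state the two perturbation results in \S\ref{s.walls}. The main theorems are deduced in \S\ref{s.main}. The perturbations are built in \S\ref{s.construction} and \S\ref{s.translations}. For Theorems A and B, one may skip \S\ref{ss.second}, \S\ref{ss.C} and \S\ref{s.translations}.

\section{Preliminaries}\label{s.prelim}

Standard facts on partial hyperbolicity can be found in \cite{HPS,BDV}. As usual, $E^s$ and $E^u$ are non-trivial.

\subsection{Notations}

The density statements to be proved are local. So we fix a small open set $\cU\subset\PH^1_{c=1}(M)$, an adapted metric \cite{Go} and constants $1<\lambda<b$ such that every $g\in\cU$ satisfies $\|Dg^{\pm1}\|\le b$ and
\begin{equation}\label{e.PH}
\lambda\|Dg\,v^s\|\le\min\{1,\|Dg\,v^c\|\},\qquad
\lambda\max\{1,\|Dg\,v^c\|\}\le\|Dg\,v^u\|
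\end{equation}
for unit vectors $v^\bullet\in E^\bullet_g(x)$. We also fix a narrow cone field $\cC$ which, for every $g\in\cU$, contains $E^u_g$ and is invariant and expanded by $Dg$. The cones $Dg^n(\cC)$ converge uniformly to $E^u_g$. We make the same assumptions on the inverses.

We denote by $\cX$ either $\cU$ or $\cU\cap\PH^1_{c=1,\mathrm{vol}}(M)$, and treat both cases at once. \emph{Generic} refers to a residual subset of $\cX$. Since the boundary of an open set is nowhere dense, a generic $f$ which lies in the closure of a given open subset of $\cX$ belongs to that subset. When $f$ is generic, we assume that $f^{-1}$ is generic too.

Balls in $M$ are written $\BB(x,\rho)$. The \emph{unstable disk} $\cW^u_\rho(x)$ is the open ball of radius $\rho$ in the leaf $\cW^u(x)$, and $\cW^s_\rho(x)$ is defined similarly. The full invariant manifolds of a hyperbolic periodic orbit $P$ are written $W^s(P)$, $W^u(P)$. We set
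$$a_n(x)=\|Dg^n|_{E^c_g(x)}\|,\qquad \varphi_g=\log a_1 .$$
The \emph{center exponent} of an invariant probability measure $\mu$ is $\int\varphi_g\,d\mu$.

A \emph{center arc} is a compact $C^1$ arc $I$ tangent to $E^c$, of length $|I|>0$. By Peano's theorem, every point is the midpoint of center arcs. At small scales, center arcs and strong leaves are $C^1$-close to three complementary families of affine subspaces. Brouwer's theorem then gives two forms of local product structure:
\begin{enumerate}[label=(P\arabic*)]
\item For any center arc $I$ and $\rho>0$, the stable leaves which meet $\bigcup_{x\in I}\cW^u_\rho(x)$ cover a non-empty open set.
\item There is $c>0$ with the following property. Let $J$ be a short center arc and $\Delta$ a disk of dimension $\dim E^u$ and radius $|J|$, almost tangent to $E^u$, centered within $c|J|$ of the midpoint of $J$. Then $\Delta$ meets $\cW^s_{|J|}(y)$ for some $y\in J$.
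\end{enumerate}

\subsection{Unstable laminations}

An \emph{unstable lamination} is a non-empty compact union of leaves of $\cW^u$. It is \emph{minimal} if it contains no smaller one, and \emph{$f$-minimal} if it is minimal among the $f$-invariant ones. For an open set $B\subset M$, let $\Lambda_g(B)$ be the union of the $g$-invariant unstable laminations disjoint from $B$. This set is compact, possibly empty.

The next lemma only assumes uniform convergence.

\begin{lema}\label{l.limit}
Let $g_k\in\cU$ converge to $f\in\cU$ in the $C^0$-topology. Any Hausdorff limit $\Lambda$ of $g_k$-invariant unstable laminations $\Lambda_k$ is an $f$-invariant unstable lamination. In particular, the sets $\Lambda_{g_k}(B)$ accumulate only on $\Lambda_f(B)$.
\end{lema}

\begin{proof}
The invariance is clear. Fix $x\in\Lambda$ and $n\ge1$. Choose $x_k\in\Lambda_k$ converging to $f^{-n}(x)$, and let $D_k$ be the unstable disk of $g_k$ with center $x_k$ and radius $1$. It is tangent to $\cC$. By the graph transform for $f$, the set $f^n(D_k)$ contains a disk $\eps_n$-close to $\cW^u_1(f^n(x_k))$, where $\eps_n\to0$ does not depend on $k$. Since $g_k^n(D_k)\subset\Lambda_k$ and $g_k^n\to f^n$ uniformly, $\cW^u_1(x)$ lies within $\eps_n$ of $\Lambda$. Now let $n\to\infty$.
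\end{proof}

\begin{lema}\label{l.negative}
If an invariant unstable lamination $\Lambda$ carries an invariant measure with negative center exponent, then it contains $W^u(P)$ for some hyperbolic periodic orbit $P$.
\end{lema}

\begin{proof}
We may assume that the measure is ergodic. It is hyperbolic, and its splitting into stable and unstable spaces is dominated. Such a measure is a weak limit of measures on hyperbolic periodic orbits which converge to its support \cite[Proposition 1.4]{Cr}. We may assume that their center exponents are below some $-c<0$. Each of these orbits then has a point $p$ with $a_n(p)\le e^{-cn}$ for all $n\geq0$, and such points have stable manifolds of uniform size, tangent to $E^s\oplus E^c$. When $p$ is close enough to $\Lambda$, this manifold meets a leaf of $\Lambda$. Hence the orbit $P$ of $p$ lies in $\Lambda$, and so does $W^u(P)=\bigcup_{x\in P}\cW^u(x)$.
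\end{proof}

\subsection{Generic dynamics and blenders}

A \emph{quasi-attractor} is a chain-transitive compact invariant set having a basis of open neighborhoods $U$ with $f(\overline U)\subset U$. Quasi-attractors are pairwise disjoint unstable laminations, and every trapping region contains one. If $f$ has a trapping region, they are all \emph{proper}, i.e.\ different from $M$. Otherwise $M$ is the only quasi-attractor of $f$ and of $f^{-1}$; this is always the case when $f$ preserves the volume.

\begin{teo}[\cite{BC}]\label{t.BC}
For a generic $f$:
\begin{enumerate}[label=\upshape(\roman*)]
\item every periodic orbit $P$ is hyperbolic, its chain-recurrence class is its homoclinic class, and $\overline{W^u(P)}$ contains a quasi-attractor;
\item the points whose $\omega$-limit set is a quasi-attractor are dense in $M$.
\end{enumerate}
In particular, $f$ is transitive if it has no trapping region.
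\end{teo}

Blenders \cite{BD1} will be used in the following form.

\begin{teo}\label{t.blender}
Let $f$ be generic, transitive and not Anosov. There are a hyperbolic periodic orbit $P$ with expanding center, a non-empty open set $B$ and $R>0$ such that, for every $g\in\cU$ close to $f$ and every $x\in B$, the disk $\cW^u_R(x)$ of $g$ meets $\overline{W^s(P_g)}$. Here $P_g$ is the continuation of $P$.
\end{teo}

Let us recall why this holds. If a generic $f$ has no hyperbolic periodic orbit with contracting center, neither have its perturbations in $\cX$. By the ergodic closing lemma \cite{Ma} and Franks' lemma (see \cite{Ar,BDP} for the conservative versions), all its center exponents are then positive, and $f$ is Anosov. The same applies to $f^{-1}$. So $M$ is a homoclinic class containing periodic orbits of two consecutive indices. In this situation a small perturbation creates a blender: see \cite[\S6.2]{BDV} and \cite[Theorem 6.4]{BD2}, and \cite[Theorem 1.1]{HHTU} in the conservative case. The conclusion of Theorem \ref{t.blender} is the defining property of the blender, applied to the strong unstable disks crossing it. Being open, it holds for the generic $f$ itself.

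\section{Walls}\label{s.walls}

\subsection{Definition and existence}

Let $B\subset M$ be open.

\begin{defi}\label{d.wall}
A \emph{wall} for $f\in\cU$ and $B$ consists of a compact set $H\subset M$, an integer $T\geq 1$ with $\lambda^T\ge4T^2$, and numbers $\theta,\rho_*\in(0,1)$ such that, with
$$\delta:=\theta\rho_*/(6b^T),$$
every $g$ in a neighborhood of $f$ in $\cU$ has the following properties.
\begin{enumerate}[label=(W\arabic*)]
\item Every unstable disk of radius $\rho\le\rho_*$ contains the closure of an unstable disk $D'$ of radius $\rho/T^2$ with $d(g^j(D'),H)\ge\theta\rho$ for $0\le j<T$.
\item Every invariant measure supported on $\{x\in\Lambda_g(B): d(x,H)\ge\delta\}$ has positive center exponent.
\item The function $a_T$ varies by a factor less than $2$ on each ball of radius $2\rho_*$. Each unstable leaf has at least two points where it is transverse to a smooth hypersurface contained in $H$.
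\end{enumerate}
\end{defi}

Property (W3) is needed only for Theorem C. Having a wall is an open condition by definition. The next result, proved in \S\ref{s.construction}, is the main step towards Theorem A.

\begin{teo}\label{t.wall}
Let $f\in\cX$, and assume that no invariant measure on $\Lambda_f(B)$ has negative center exponent. Then $f$ is a limit of diffeomorphisms in $\cX$ which have a wall for $B$.
\end{teo}

\subsection{Orbits which visit $B$}

Given a wall for $f$, and $g$ close to $f$, we set
$$\Gamma_g=\{x\in M:\ g^n(\cW^u_\delta(x))\cap B=\emptyset\text{ for all }n\ge0\}.$$
The condition $x\in\Gamma_g$ is closed in $(g,x)$. Since unstable disks are expanded, $g(\Gamma_g)\subset\Gamma_g$, and every invariant subset of $\Gamma_g$ lies in $\Lambda_g(B)$.

\begin{lema}\label{l.expansion}
There are a neighborhood $U$ of $\Gamma_g$ and $C,c>0$ such that $a_n(x)\ge C^{-1}e^{cn}$ whenever $x,\dots,g^{n-1}(x)$ lie in $U$ at distance at least $\delta$ from $H$.
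\end{lema}

\begin{proof}
Otherwise there are longer and longer such orbit segments, in smaller and smaller neighborhoods of $\Gamma_g$, whose empirical measures converge to an invariant measure with non-positive center exponent. Its support lies in $\Gamma_g$, hence in $\Lambda_g(B)$, at distance at least $\delta$ from $H$. This contradicts (W2).
\end{proof}

Let $\cG_B\subset\cU$ be the set of diffeomorphisms $f$ having a wall for $B$ such that $\Gamma_f$ contains no center arc of length $\delta$. This set is open, since center arcs of length $\delta$ in $\Gamma_{g_k}$, with $g_k\to f$, accumulate on such an arc in $\Gamma_f$.

\begin{prop}\label{p.visit}
If $g\in\cG_B$, the points whose forward orbit visits $B$ infinitely often are dense in $M$.
\end{prop}

\begin{proof}
By Baire's theorem it suffices to show that $\bigcup_{n\ge0}g^{-n}(B)$ is dense. Suppose that it misses a ball. A large iterate $V$ of a smaller concentric open ball is then contained in $\Gamma_g$, and contains an unstable disk of radius $\rho_*$.

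Apply (W1) to this disk. As $\lambda^T\ge T^2$, the image $g^T(D')$ contains an unstable disk of radius $\rho_*$, and we can repeat the operation indefinitely. We get a point $x\in V$ whose forward orbit stays at distance at least $\theta\rho_*\geq 2\delta$ from $H$.

Let $I\subset V$ be a center arc through $x$. Its forward iterates lie in $\Gamma_g$, so they are shorter than $\delta$, and therefore stay at distance at least $\delta$ from $H$. By Lemma \ref{l.expansion} their lengths tend to infinity, a contradiction.
\end{proof}

We fix a countable basis $\cB$ of open sets of $M$, closed under finite unions.

\begin{prop}\label{p.generic}
Let $f$ be generic and $B\in\cB$. If $\Lambda_f(B)$ contains no quasi-attractor, then $f\in\cG_B$.
\end{prop}

\begin{proof}
By Lemma \ref{l.negative} and Theorem \ref{t.BC}(i), no measure on $\Lambda_f(B)$ has negative center exponent. By Theorem \ref{t.wall} and genericity, $f$ has a wall for $B$.

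Suppose that $\Gamma_f$ contains a center arc $I$. Each point of $\bigcup_{x\in I}\cW^u_{\delta/2}(x)$ has a forward iterate in $\Gamma_f$, so its $\omega$-limit set lies in $\Lambda_f(B)$. By (P1) the same holds for all points of a non-empty open set. This contradicts Theorem \ref{t.BC}(ii).
\end{proof}

\subsection{Leaves which visit $B$}\label{ss.second}

For Theorem C we need all the unstable leaves to reach $B$. The following result is proved in \S\ref{s.translations}.

\begin{teo}\label{t.empty}
The condition $\Lambda_g(B)=\emptyset$ defines an open and dense subset of $\cG_B\cap\cX$.
\end{teo}

\section{Proof of the main results}\label{s.main}

\subsection{Proof of Theorems A and B}\label{ss.AB}

Robust transitivity and the existence of a trapping region are open properties. So it is enough to show that a generic $f\in\cX$ without trapping region has a neighborhood in $\cU$ made of transitive diffeomorphisms. We know that $f$ is transitive. If it is Anosov, structural stability concludes.

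Otherwise take $P,B,R$ from Theorem \ref{t.blender}, with $B\in\cB$. The manifold $W^u(P)$ is tangent to $E^c\oplus E^u$. Hence, if $B'\in\cB$ is a small neighborhood of a point of $P$ and $g$ is close to $f$, every disk $\cW^s_1(x)$ with $x\in B'$ meets $W^u(P_g)$.

The only quasi-attractor of $f$ and of $f^{-1}$ is $M$. So Proposition \ref{p.generic} applies to $(f,B)$ and $(f^{-1},B')$. Consequently Proposition \ref{p.visit} applies to $(g,B)$ and $(g^{-1},B')$ for every $g\in\cU$ close to $f$.

If $g^n(x)\in B$, then $x$ is within $\lambda^{-n}R$ of $\overline{W^s(P_g)}$. It follows that $W^s(P_g)$ is dense in $M$. In the same way, using $B'$, the manifold $W^u(P_g)$ is dense. By the inclination lemma, the forward iterates of any non-empty open set accumulate on $W^u(P_g)$. Thus $g$ is transitive. \qed

\subsection{Proof of Theorem C}\label{ss.C}

We use the following known results.

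\begin{teo}\label{t.known}
\begin{enumerate}[label=\upshape(\roman*)]
\item Every $f$ in an open and dense subset of $\cX$ has finitely many $f$-minimal unstable laminations \cite[Theorem 2.5]{CPoS}.
\item If $f$ is generic and $x\ne y$ lie in a same local stable leaf, there are points $x'\in\cW^u_{loc}(x)$ arbitrarily close to $x$ with $\cW^s_{loc}(x')\cap\cW^u_{loc}(y)=\emptyset$ \cite[Theorem 2.1]{CPoS}.
\item If $f$ is generic, every quasi-attractor contains a periodic point \cite[Theorem 15]{CPu}.
\end{enumerate}
\end{teo}

The perturbations of \cite{CPoS} preserve the volume (Remark 2.4 there), so (i) and (ii) hold in the conservative case too. In that case (iii) follows from \cite{BC}.

Let $f$ be generic. By (i) it has finitely many quasi-attractors $Q_1,\dots,Q_k$.

\begin{lema}\label{l.QA}
Every $f$-invariant unstable lamination $\Lambda$ contains some $Q_i$.
\end{lema}

\begin{proof}
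Otherwise some $B\in\cB$ is disjoint from $\Lambda$ and meets every $Q_i$. By Proposition \ref{p.generic}, $f\in\cG_B$. By Theorem \ref{t.empty} and genericity, $\Lambda_f(B)$ is empty. But it contains $\Lambda$.
\end{proof}

The passage from this lemma to Theorem C follows known arguments; compare \cite[Proposition 1.5]{ACW}, \cite[\S6]{CPo} and \cite{PS1}. Fix pairwise disjoint open neighborhoods $U_i$ of the $Q_i$ with $f(\overline{U_i})\subset U_i$.

\begin{lema}\label{l.meet}
There are open sets $O_i,O_i'\subset U_i$ meeting $Q_i$ such that the following holds for $g\in\cU$ close to $f$. If $\Lambda,\Lambda'$ are unstable laminations of $g$, and if for infinitely many $n\geq0$ both $g^{-n}(\Lambda)\cap O_i$ and $g^{-n}(\Lambda')\cap O_i'$ are non-empty, then $\Lambda\cap\Lambda'\ne\emptyset$.
\end{lema}

\begin{proof}
Take a periodic point $p\in Q_i$. If its center is contracting, let $O_i=O_i'$ be a small neighborhood of $p$. All the unstable leaves through it meet $W^s_{loc}(p_g)$.

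Suppose that the center is expanding. Then $W^u_{loc}(p)$ lies in $Q_i$ and is foliated by plaques of $\cW^u$ of codimension one. As $Q_i$ is a non-trivial homoclinic class, it contains a point $x\in\cW^s_{loc}(p)\setminus\{p\}$. By Theorem \ref{t.known}(ii), some short path starting at $x$ in $\cW^u(x)$ projects along $\cW^s$ to a path in $W^u_{loc}(p)$ with endpoints on different plaques. Choose $y\in W^u_{loc}(p)$, close to $p$, on a plaque strictly between these two. The initial path joins the two sides of the topological hypersurface $\bigcup_{z\in\cW^u_{loc}(y)}\cW^s_{loc}(z)$, and this persists when $x,y,f$ are slightly changed. Let $O_i,O_i'$ be small neighborhoods of $x,y$. Any two unstable leaves through $O_i$ and $O_i'$ then meet a common local stable leaf.

In both cases, applying $g^n$ for large $n$ gives $d(\Lambda,\Lambda')=0$.
\end{proof}

\subsubsection*{Minimal laminations}
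The forward iterates of an unstable disk of $f$ accumulate on an invariant unstable lamination, hence on the whole of some $Q_i$. By compactness there is $N$ such that, for $g$ close to $f$, each unstable lamination $\Lambda$ of $g$ has a \emph{type}: a triple $(i,j,j')$, with $0\le j<j'\le N$, such that $g^j(\Lambda)$ meets $O_i$ and $g^{j'}(\Lambda)$ meets $O_i'$.

Take a finite family of minimal unstable laminations of $g$. Choose an infinite set of integers $n\geq 0$ along which, for each member $\Lambda$, the sets $g^{-n}(\Lambda)$ have a constant type, and assign this type to $\Lambda$. By Lemma \ref{l.meet} and minimality,
\begin{equation}\label{e.types}
g^j(\Lambda)=g^{l'}(\Lambda')\quad\text{if $\Lambda,\Lambda'$ are assigned $(i,j,j')$ and $(i,l,l')$.}
\end{equation}
In particular $g^j(\Lambda)=g^{j'}(\Lambda)$, so two members with the same type coincide. Hence $g$ has finitely many minimal unstable laminations, and we may take the family to contain them all.

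Each $U_i$ contains a quasi-attractor of $g$. This one contains a minimal unstable lamination, whose type must begin with $i$. By \eqref{e.types}, every minimal unstable lamination of $g$ lies in a quasi-attractor. Being the closure of a leaf, it lies in one connected component.

If $f$ has a trapping region, these quasi-attractors are proper. Arguing also with $f^{-1}$, we see that the second item of Theorem C holds near $f$.

\subsubsection*{The transitive case}
Suppose now that $f$ has no trapping region and is not Anosov. Its minimal unstable laminations are disjoint and finite in number, and their union is $M$ by Lemma \ref{l.QA}. As $M$ is connected, $\cW^u$ is minimal. The same holds for $\cW^s$.

Take $P$ as in \S\ref{ss.AB} and $p\in P$. Every stable leaf of $f$ crosses $W^u_{loc}(p)$. By compactness, for $g$ close to $f$, every stable leaf of $g$ meets every disk $C^1$-close to $W^u_{loc}(p_g)$. We saw that $W^s(P_g)$ is dense, so any non-empty open set has an iterate containing such a disk. Therefore it meets every stable leaf of $g$. This shows that $\cW^s$ is robustly minimal. The same argument for $f^{-1}$ applies to $\cW^u$.

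\subsubsection*{Conclusion}
Let $\cO_m$ be the open set of diffeomorphisms which are transitive Anosov or have both strong foliations robustly minimal. They are topologically mixing. Let $\cO_a$ be the interior of the set of diffeomorphisms which have a trapping region and satisfy the second item. These two sets are disjoint. Their union contains every generic $f$, and in the conservative case such an $f$ lies in $\cO_m$. \qed

\section{Construction of walls}\label{s.construction}

In this section we prove Theorem \ref{t.wall}. We fix a volume form, which is the invariant one in the conservative case. Let $\pi$ be the projection onto $E^c_f$ along $E^s_f\oplus E^u_f$.

\subsection{The hypersurfaces}

At any point of $M$, choose non-zero vectors $e^c\in E^c_f$, $e^u\in E^u_f$, and a volume-preserving chart $(x_1,\dots,x_d)$ such that, at this point,
$$\partial_2=e^c-e^u,\qquad dx_1(e^c)=dx_1(e^u)=1.$$
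Near the point we have $dx_1|_{E^u_f}\ne0$ and $dx_1(\pi\partial_2)>0$. Cover $M$ by the interiors of closed coordinate balls $K_1,\dots,K_m$ on which these two properties hold. In the $i$-th chart write $\ell_i=x_1$ and $X_i=\partial_2$.

Choose smooth functions $\chi_i\ge0$, supported in the interior of $K_i$, such that $\beta:=\sum_i\chi_i\,d\ell_i(\pi X_i)\ge2$ on $M$. The field of linear maps $Sv=\sum_i\chi_i\,d\ell_i(v)X_i$ satisfies
\begin{equation}\label{e.S}
\pi Sv=\beta v\quad\text{for } v\in E^c_f.
\end{equation}
The wall will be, for some small $r>0$,
$$H_r=\bigcup_{i=1}^m\{x\in K_i:\ \ell_i(x)\in r\ZZ\}.$$

\begin{lema}\label{l.avoid}
There are $T$ with $\lambda^T\ge4T^2$, numbers $\theta,\gamma\in(0,1)$ and a neighborhood $\cU'\subset\cU$ of $f$ such that, for all small $r$, properties {\upshape(W1)} and {\upshape(W3)} hold on $\cU'$ with $H=H_r$ and $\rho_*=\gamma r$.
\end{lema}

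\begin{proof}
In the Euclidean unit ball of dimension $\dim E^u$, the $4/T^2$-neighborhoods of $mT$ affine hyperplanes have total volume $O(1/T)$. Fix $T$ so large that they never cover the concentric ball of radius $1/2$, and that $\lambda^T\ge4T^2$. Then fix $\gamma$ so that a ball of radius $2b^T\gamma r$ meets, for each $i$, at most one of the pieces $K_i\cap\{\ell_i=kr\}$, $k\in\ZZ$.

Let $D=\cW^u_\rho(x)$ be an unstable disk of $g\in\cU'$, with $\rho\le\gamma r$. For $0\le j<T$, the pieces which miss $\BB(g^j(x),2b^T\rho)$ are at distance at least $\rho$ from $g^j(D)$. This leaves at most $mT$ triples $(i,j,k)$. To each of them we associate the function
$$F=\rho^{-1}(\ell_i\circ g^j-kr)\quad\text{on } D.$$

Rescale $D$ by $1/\rho$. The maps $Df^j$, $j<T$, and the bundle $E^u_f$ are uniformly continuous. So, if $\cU'$ and $r$ are small, $D$ is as $C^1$-close as we wish to a Euclidean unit ball, and each $F$ is as close as we wish to an affine function on it. The gradients of these affine functions are bounded below by a constant $c>0$, because $d\ell_i|_{E^u}\neq0$ on $K_i$ and $Dg^j$ expands $E^u_g$.

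By the choice of $T$, some point of the half ball is at distance at least $4/T^2$ from all their zero sets. On the unstable disk $D'$ of radius $\rho/T^2$ around the corresponding point of $D$, all the functions satisfy $|F|\ge c/T^2$. Since the $\ell_i$ are Lipschitz, this gives (W1), with $\theta$ independent of $r$.

The first part of (W3) holds by continuity if $\cU'$ and $r$ are small. For the second one, note that each unstable leaf meets the support of some $\chi_i$. On this leaf, inside $K_i$, the function $\ell_i$ has no critical point and covers an interval whose length is bounded below.
\end{proof}

From now on $T,\theta,\gamma$ are fixed, so $\delta=\theta\gamma r/(6b^T)$ is a fixed multiple of $r$.

\subsection{The perturbation}

There is $\eta\in(0,1/2)$, independent of the small number $r$, such that
$$x\in\supp\chi_i\ \text{ and }\ d(x,H_r)\ge\delta/2\quad\Longrightarrow\quad d(\ell_i(x)/r,\ZZ)\ge\eta.$$
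Fix a smooth $1$-periodic function $\Psi$ with $\Psi''=1$ at distance at least $\eta$ from $\ZZ$. Its derivative is the sawtooth of the introduction. In the $i$-th chart, set
$$G_i=r^2\chi_i\,\Psi(x_1/r),\qquad Y_i=(\partial_1G_i)\,\partial_2-(\partial_2G_i)\,\partial_1.$$
The vector field $Y=\sum_iY_i$ is smooth and divergence-free. Computing in a fixed finite atlas,
$$Y=O(r),\qquad DY\,v=\sum_i\chi_i\,\Psi''(\ell_i/r)\,d\ell_i(v)X_i+O(r)\|v\|.$$
Thus $DY$ is bounded independently of $r$, and $DY=S+O(r)$ at distance at least $\delta/2$ from $H_r$.

Let $h$ be the time-$\eps$ map of $Y$ and let $g=f\circ h$. As $\eps\to0$, we have $g\to f$ in the $C^1$-topology, uniformly in $r$. In particular $g\in\cU'\cap\cX$ for small $\eps$. Up to time $\eps$ the flow moves points by $O(\eps r)$, which is less than $\delta/2$ for small $\eps$. The variational equation then gives
\begin{equation}\label{e.Dh}
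Dh(x)=\mathrm{Id}+\eps S(x)+O(\eps^2)+O(r)\quad\text{if } d(x,H_r)\ge\delta.
\end{equation}

\subsection{Center exponents, proof of Theorem \ref{t.wall}}

Let $d(x,H_r)\ge\delta$ and let $v\in E^c_g(x)$ be a unit vector. The center bundle depends continuously on the diffeomorphism, so $v-\pi v\to0$ as $\eps\to0$, uniformly in $r$ and $x$. By \eqref{e.S} and \eqref{e.Dh},
$$\pi Dh(x)v=(1+\eps\beta(x))\,\pi v+o(\eps)+o_r(1),$$
where $o(\eps)$ is uniform in $r$, and $o_r(1)$ tends to $0$ with $r$. Recall that $\beta\ge2$, that $\pi$ commutes with $Df$, and that $h(x)$ is $O(r)$-close to $x$. So we can fix an arbitrarily small $\eps$ such that, for all small $r$,
\begin{equation}\label{e.gain}
\log\frac{\|\pi Dg(x)v\|}{\|\pi v\|}\ \ge\ \varphi_f(x)+\eps.
\end{equation}

The left-hand side differs from $\varphi_g(x)$ by a continuous coboundary, since $\|\pi\cdot\|$ is a continuous norm on $E^c_g$. Hence every $g$-invariant measure $\mu$ supported on $\{x\in\Lambda_g(B):d(x,H_r)\ge\delta\}$ satisfies
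$$\int\varphi_g\,d\mu\ \ge\ \int\varphi_f\,d\mu+\eps.$$

Now let $r\to0$, keeping $\eps$ fixed. Then $g\to f$ uniformly. By Lemma \ref{l.limit}, any limit of such measures $\mu$ is $f$-invariant and supported on $\Lambda_f(B)$. By assumption, it gives a non-negative integral to $\varphi_f$. Therefore, for small $r$, all these measures satisfy $\int\varphi_g\,d\mu\ge\eps/2$, and $g$ has property (W2).

Fix such an $r$. Taking limits of measures and using Lemma \ref{l.limit} once more, we see that (W2) persists on a neighborhood of $g$ in $\cU'$. With Lemma \ref{l.avoid}, this shows that $H_r$ is a wall for $g$. \qed

\section{Translations along a wall}\label{s.translations}

In this section we prove Theorem \ref{t.empty}. Openness follows from Lemma \ref{l.limit}. For density, it is enough to perturb a $C^2$ diffeomorphism $f\in\cG_B\cap\cX$ with finitely many $f$-minimal unstable laminations: these are dense by Theorem \ref{t.known}(i) and, in the conservative case, by \cite{Av}. We fix such an $f$, and a wall as in the definition of $\cG_B$.

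\subsection{Arcs which reach $B$}

Every small ball contains a center arc of comparable size which reaches $B$ while avoiding the wall:

\begin{lema}\label{l.window}
There is $\kappa\in(0,1)$ such that, for every $z\in M$ and every small $\rho$, there are a center arc $J$ of length $\kappa\rho$ with midpoint in $\BB(z,3\rho)$, and $n\ge0$, satisfying
$$d(f^n(J),M\setminus B)\ge\kappa,\qquad d(f^j(J),H)\ge\kappa\min\{1,2^{j/T}\rho\}\quad\text{for }0\le j\le n.$$
\end{lema}

\begin{proof}
Take an open set $U\supset\Gamma_f$ as in Lemma \ref{l.expansion}, so small that it contains no center arc of length $\delta$. If $y\notin U$, some iterate $f^l$, $l\geq0$, sends a non-empty open subset of $\cW^u_\delta(y)$ into $B$. By (W1), $H$ is nowhere dense in the unstable leaves. So this subset contains a point $y'$ whose iterates up to time $l$ miss $H$. By compactness of $M\setminus U$, there is $\sigma>0$ such that $y'$ and $l$ can always be chosen with
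\begin{equation}\label{e.exit}
d(f^l(\BB(y',\sigma)),M\setminus B)\ge\sigma,\qquad d(f^j(\BB(y',\sigma)),H)\ge\sigma\quad(0\le j\le l).
\end{equation}

\smallskip\noindent\emph{An orbit avoiding the wall.}
We build disks $D_k=\cW^u_{\rho_k}(x_k)$, starting from $D_0=\cW^u_\rho(z)$ with $\rho<\rho_*$. Let $A_k=2\max\{1,a_T(x_k)\}$. By (W3), \eqref{e.PH} and $\lambda^T\ge4T^2$, on $\BB(x_k,2\rho_*)$ the map $f^T$ expands $E^c$ by at most $A_k$ and $E^u$ by at least $T^2A_k$. Thus, if $D_k'\subset D_k$ is given by (W1), its image $f^T(D_k')$ contains a disk $D_{k+1}$ of radius $\rho_{k+1}=\min\{\rho_*,A_k\rho_k\}$.

Let $x\in D_0$ satisfy $f^{kT}(x)\in D_k'$ for all $k$. Setting $s_j=\delta\rho_k/\rho_*$ for $kT\le j<(k+1)T$, we have
\begin{equation}\label{e.margin}
d(f^j(x),H)\ge\theta\rho_k=6b^Ts_j,\qquad \rho_k\ge\min\{\rho_*,2^k\rho\}.
\end{equation}
Let $n_0$ be the first time with $s_{n_0}=\delta$. It is a multiple of $T$.

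\smallskip\noindent\emph{A center arc leaving $U$.}
Let $I$ be a center arc through $x$ of length $b^{-T}s_0$, and let $I_j=f^j(I)$. By induction, $|I_{kT}|\le b^{-T}s_{kT}$ for $kT<n_0$. Hence $|I_j|\le s_j$ for $j\le n_0$.

Let $n_1\geq n_0$ be the first time from $n_0$ on with $I_{n_1}\not\subset U$. For $n_0\le j<n_1$ the arc $I_j$ is shorter than $\delta$, so it is at distance at least $\delta$ from $H$ by \eqref{e.margin}. By Lemma \ref{l.expansion}, $n_1$ is finite and these lengths are exponentially small in $n_1-j$.

Since $f$ is $C^2$, the bundle $E^c$ and the function $\varphi_f$ are $\alpha$-H\"older for some $\alpha\in(0,1]$. Summing two geometric series, we get $C_0$, independent of $z$ and $\rho$, such that
\begin{equation}\label{e.sum}
|I_j|\le bs_j\quad(0\le j\le n_1),\qquad \sum_{j=0}^{n_1}|I_j|^\alpha\le C_0.
\end{equation}

Choose $y\in I_{n_1}\setminus U$, and $y',l$ as in \eqref{e.exit}. Let $u_j$ be the distance from $f^{j-n_1}(y)$ to $f^{j-n_1}(y')$ in their unstable leaf. Then $u_j\le\delta\lambda^{j-n_1}$. At the times $kT<n_0$, a shortest path between these points lies in $\BB(x_k,2\rho_*)$, and the same is true of the preimage of such a path at time $(k+1)T$. So $u_{kT}\le u_{(k+1)T}/A_k$. By backward induction $u_{kT}\le s_{kT}$ for $kT\le n_0$, and thus $u_j\le b^Ts_j$ for all $j\le n_1$. In particular $z'=f^{-n_1}(y')$ is within $\rho+2s_0<3\rho$ of $z$.

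\smallskip\noindent\emph{Distortion.}
Let $J$ be a center arc with midpoint $z'$ and length $\tau|I|$, and let $J_j=f^j(J)$. Suppose that $|J_i|\le|I_i|$ for $i<j$, where $j\le n_1$. For these $i$, any point of $J_i$ is within $2|I_i|+\delta\lambda^{i-n_1}$ of any point of $I_i$. By \eqref{e.sum} and the H\"older continuity of $\varphi_f$,
$$|J_j|\le C_1\tau|I_j|$$
for a uniform constant $C_1$. Fix $\tau$ with $C_1\tau<\min\{1,\sigma/(b\delta)\}$. By induction the estimate holds for all $j\le n_1$, and $J_{n_1}\subset\BB(y',\sigma)$.

For $j\le n_1$ the arc $J_j$ is within $2|I_j|+u_j\le3b^Ts_j$ of $f^j(x)$. By \eqref{e.margin} it is at distance at least $\theta\rho_k/2$ from $H$, where $k=\lfloor j/T\rfloor$. The next $l$ iterates are controlled by \eqref{e.exit}. We conclude by taking $n=n_1+l$ and $\kappa$ small, and by shortening $J$.
\end{proof}

\subsection{The perturbation}

An unstable leaf contains at most one periodic point. By (W3), each $f$-minimal unstable lamination therefore contains a non-periodic point where $E^u$ is transverse to a hypersurface in $H$. We choose one such point $z_i$ in each of them. These finitely many points have distinct orbits.

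Take a volume-preserving chart centered at each $z_i$, with values in $\RR^d=E\times F$, such that $E=E^u(z_i)$ and a neighborhood of $0$ in $F$ lies in $H$. In these charts we use the Euclidean distance, which is comparable to the Riemannian one.

For $z$ near $z_i$ and small $\rho$, take $J$ from Lemma \ref{l.window}, and let $v(z)$ be the vector from $z$ to the midpoint of $J$. By (P2), reducing $\kappa$ if necessary, there are constants $C>0$ and $\kappa_1\in(0,1)$ such that $|v(z)|\le C\rho$ and:
\begin{itemize}
\item[$(\star)$] If $\Delta$ is a disk of radius $\rho$, centered within $\kappa_1\rho$ of $z$, which is a graph over $E$ with slope at most $\kappa_1$, then $\Delta+v(z)$ meets $\cW^s_\rho(y)$ for some $y\in J$.
\end{itemize}

Fix a small $\eps>0$. We make the following choices in order. None depends on $\rho$.
\begin{enumerate}[label=(\arabic*)]
\item Take $A>2$ so large that, for $|v|\le C\rho$, the translation by $v$ on a ball of radius $2\rho$ extends to a volume-preserving diffeomorphism which is $\eps$-close to the identity in the $C^1$-topology and supported in the concentric ball of radius $A\rho$. One can use the flow of a divergence-free field supported in the larger ball and equal to $v$ on its half.

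\item Take a $\kappa_1/2$-dense lattice $\cL\subset F$ and a coloring $k\colon\cL\to\{1,\dots,k_0\}$ such that distinct points of the same color are more than $2A$ apart. Fix a unit vector $e\in E$ and set
$$z_w=\rho\,(w+3Ak(w)e)\quad(w\in\cL),\qquad L=(3k_0+1)A.$$
The balls $\BB(z_w,A\rho)$ are pairwise disjoint and lie within $L\rho$ of $F$.

\item Take $N$ so large that, near the points $z_i$, these balls lie at Riemannian distance less than $(\kappa2^{N/T}-1)\rho$ from $H$. We also require that the vectors of $Df^N(\cC)$ at $z_i$ have slope less than $\kappa_1/(2L)$ over $E$.

\item Take disjoint balls $V_i$ centered at the $z_i$, so small that this slope bound holds on them and that $V=\bigcup V_i$ is disjoint from $f(V),\dots,f^N(V)$.
\end{enumerate}

For each $i$, and each $w$ such that $\rho w$ lies in the half ball $\frac12V_i$, use (1) to translate $\BB(z_w,2\rho)$ by $v(z_w)$. For small $\rho$ this defines a volume-preserving diffeomorphism $h$ supported in $V$. Let $g=h\circ f\in\cX$. It is $O(\eps)$-close to $f$ in the $C^1$-topology, and converges to $f$ uniformly as $\rho\to0$.

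\subsection{Proof of Theorem \ref{t.empty}}

Suppose that $\Lambda=\Lambda_g(B)$ is non-empty for a sequence of values $\rho\to0$. By Lemma \ref{l.limit}, along a subsequence these sets converge to an $f$-invariant unstable lamination. It contains some $z_i$. So the sets $f(\Lambda)=h^{-1}(\Lambda)$ pass arbitrarily close to $z_i$.

The set $f(\Lambda)$ is a union of images by $f$ of unstable leaves of $g$. For $x\in V$, the points $f^{-1}(x),\dots,f^{-N}(x)$ lie outside $V$. Hence the tangent space at $x$ to such an image is $Df^N(E^u_g(f^{-N}(x)))$, which is contained in $Df^N(\cC)$.

It follows that $f(\Lambda)$ contains a graph over a fixed neighborhood of $0$ in $E$, with slope less than $\kappa_1/(2L)$, passing close to $z_i$. This graph meets $F$ within $\kappa_1\rho/2$ of some $\rho w\in\frac12V_i$, so it passes within $\kappa_1\rho$ of $z_w$. It thus contains a disk $\Delta\subset\BB(z_w,2\rho)$ as in $(\star)$, and $\Delta+v(z_w)=h(\Delta)\subset\Lambda$.

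Let $J$ and $n$ be associated to $z_w$ by Lemma \ref{l.window}. By $(\star)$, there is $p\in\Lambda\cap V$ such that $f^j(p)$ is within $\rho$ of $f^j(J)$ for all $j\ge0$. For $1\le j\le N$ the point $f^j(p)$ is outside $V$. For $N<j\le n$ and small $\rho$, it is at distance at least $(\kappa2^{N/T}-1)\rho$ from $H$. In both cases it is outside the support of $h$. Therefore $g^n(p)=f^n(p)$, and this point belongs to $B$ as soon as $\rho<\kappa$. This contradicts $p\in\Lambda_g(B)$.

So $\Lambda_g(B)$ is empty for small $\rho$. Since $\eps$ is arbitrary, the theorem follows. \qed

\end{document}
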